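\documentclass[10pt]{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmapp}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{\bf Almost Sure Universality for the Zeros and Nodal Domains of Trigonometric Polynomials with Stationary Coefficients}
\author{Claude}
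\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study trigonometric polynomials in $d$ variables whose coefficients form an ergodic, stationary, square-integrable field.

Assume that the field is regular up to a component with singular spectrum, and that its spectral density is real and nondegenerate. We prove that three quantities are almost surely asymptotic to their Gaussian values: the number of isolated real solutions of a system of $d$ such polynomials, the number of critical points of one polynomial, and the number of its nodal domains. No mixing rate, no moment beyond the second and no smoothness of the law of the coefficients is required.

For $d=1$ we obtain the limit $2/\sqrt3$ for every nontrivial regular ergodic sequence. For $d\geq2$ the results appear to be new even for independent signs. In particular, the Nazarov--Sodin constant of the trigonometric ensembles is universal in every dimension.

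The proofs use martingale approximations, estimated on average over the frequency, and a count of complex zeros which takes the place of small ball estimates.
\end{abstract}

\textit{MSC2020 subject classification:} 60G60, 60F15, 60G10, 60G42, 42A05, 14P25.

\section{Introduction}

A theorem of Barrera (\cite{Ba}, Theorem 2) states that the conditionally centered Fourier transforms of an ergodic stationary sequence in $L^2$ obey an invariance principle when the past is frozen and the frequency is drawn at random. It refines the annealed theorems of \cite{Wu,PW}, and it needs no rate of decay for the dependence. The reason is that the error of a truncated martingale approximation is estimated only after integration over the frequency, where it is controlled by an ergodic average.

The zeros of these transforms are not considered in \cite{Ba}. They are the subject of a \emph{universality problem}: do the zeros of a random trigonometric polynomial follow the same laws as in the case of independent Gaussian coefficients? The results known to us are the following.

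In one variable, a Gaussian polynomial of degree $n$ has about $2n/\sqrt3$ real zeros \cite{Du}. The expected number has the same asymptotics for i.i.d.\ centered coefficients with finite variance \cite{Fl}; see \cite{IKM,NV} for local statements. Angst and Poly \cite{AP} proved almost sure convergence for symmetric i.i.d.\ coefficients with a fourth moment. Stationary Gaussian coefficients are treated in \cite{APP}, under integrability conditions on the logarithm of the spectral density. For dependent non-Gaussian coefficients, Angst, Nguyen and Poly \cite{ANP} obtained the expected number under quantitative assumptions on the dependence.

In several variables much less is known. For Gaussian coefficients, Kazarnovskii \cite{Kaz} found the expected number of real solutions of a system, and Nazarov and Sodin \cite{NS} proved a law of large numbers for the number of nodal components. Universality is known for the expected nodal length of i.i.d.\ polynomials in two variables \cite{APhP}. The Nazarov--Sodin law has been carried over to some non-Gaussian Laplace eigenfunctions on surfaces \cite{Bo,Sa}, for which the Faber--Krahn inequality excludes small nodal domains. For general trigonometric polynomials in $d\geq2$ variables, the universality of the number of solutions, of critical points and of nodal domains has remained open as far as we know, even for independent signs.

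In this paper we solve these problems, almost surely and for dependent coefficients with two moments (Theorems \ref{zeros} and \ref{nodal}). For example, two polynomials $\sum_{k\in[-n,n]^2\cap\Z^2}\pm\cos(k\cdot\theta)$ with independent fair signs have almost surely $(2\pi/3+o(1))n^2$ isolated real common zeros.

The proof has two parts. In the first we follow the idea of \cite{Ba}, but we freeze all the coefficients and not only the past. We show that almost every polynomial, seen at scale $1/n$ around a random point, is asymptotically Gaussian (Theorem \ref{local}). This gives lower bounds for all our counts.

Upper bounds are the real difficulty, since many zeros could accumulate on a small set. This is usually excluded by small ball estimates, which are not available under our hypotheses. We show instead that the \emph{complex} zeros of the Gaussian limit already account for the whole Bernstein--Kouchnirenko bound (Proposition \ref{mass}). Only $o(n^d)$ zeros are then left for the exceptional set.

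Sections \ref{setting} and \ref{space} describe the setting and the space in which convergence takes place. Section \ref{results} contains the approximation lemmas and the main statements. The martingale case is treated in Section \ref{mart} and Theorem \ref{local} is proved in Section \ref{prooflocal}. Section \ref{gauss} deals with the Gaussian case, and Section \ref{proofmain} with Theorems \ref{zeros} and \ref{nodal}. The classical results that we use are stated in the Appendix.

\textit{Notation.} We write $\T^d=(\R/2\pi\Z)^d$, $|A|$ for the Lebesgue measure of $A$, $\lambda$ for the normalized Lebesgue measure on $\T^d$, and $Q_L=(0,L)^d$. The product $x\cdot y=\sum x_jy_j$ is bilinear also for complex vectors. The positive constants $c,C$ do not depend on $n$. A zero of a holomorphic map $\C^d\to\C^d$ is \emph{isolated} if it is isolated among the complex zeros, and \emph{nondegenerate} if the Jacobian matrix is invertible there. A \emph{nodal domain} of a real function $F$ is a connected component of $\{F\neq0\}$.

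\section{General setting}\label{setting}

\subsection{Assumptions}

Let $(T^k)_{k\in\Z^d}$ be an ergodic measure-preserving action on $(\Omega,\cF,\PP)$. For a random vector $U_0$ we write $U_k=T^kU_0=U_0\circ T^k$. Let $\cF_0\subset\cF$ be a sigma algebra such that $\cF_k=T^{-k}\cF_0$ is increasing for the lexicographic order $\prec$. The predecessor of $k$ in this order is $k-e_d$, where $e_d=(0,\dots,0,1)$. The operators
\[
\cP_k=E[\,\cdot\,|\cF_k]-E[\,\cdot\,|\cF_{k-e_d}]
\]
are mutually orthogonal projections in $L^2$, and $T^k\cP_j=\cP_{j+k}T^k$.

\begin{dfn}[Regularity]
A random vector $Y_0\in L^2$ is \emph{regular} if $Y_0=\sum_{k\in\Z^d}\cP_kY_0$ in $L^2$.
\end{dfn}

The coefficients will be $X_k=T^kX_0$, where $X_0\in L^2$ takes values in $\C^m$. Throughout the paper we assume:

\begin{quote}
{\bf (H)} $X_0=Y_0+Z_0$, where $Y_0$ is regular and the spectral measure of each coordinate of $(Z_k)_k$ is singular with respect to $\lambda$.
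\end{quote}

Since $\sum_j\|\cP_0Y_j\|_2^2=\sum_j\|\cP_{-j}Y_0\|_2^2=\|Y_0\|_2^2$, the series in
\begin{equation}\label{density}
D(\theta)=\sum_{j\in\Z^d}e^{ij\cdot\theta}\,\cP_0Y_j,\qquad f(\theta)=E[D(\theta)D(\theta)^*]
\end{equation}
converges in $L^2(\lambda\times\PP)$. The Fourier coefficients of the matrix $f$ are the covariances of $(Y_k)_k$. Thus $f$ is the density of the absolutely continuous part of the spectral measure of $(X_k)_k$.

\begin{remark}\label{examples}
Constants are allowed as $Z_0$, so no centering is needed. Hypothesis (H) holds in the following cases.
\begin{enumerate}
\item $X_0$ is any square-integrable function of an i.i.d.\ field $(\varepsilon_k)_k$. Take $\cF_0=\sigma(\varepsilon_k:k\preceq0)$. Centered functions of finitely many $\varepsilon_k$ are regular, and regular vectors form a closed subspace. If the $X_k$ themselves are i.i.d., $f$ is their covariance matrix.
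\item $(X_k)_k$ is a real ergodic Gaussian field. In law it is the sum of a moving average of an i.i.d.\ field and an independent field with singular spectrum.
\item $d=1$, $X_0$ is $\cF_0$-measurable and $E[X_0|\bigcap_k\cF_k]$ is constant. For centered $X_0$ this is the regularity condition of \cite{PW,Ba}. It holds for all strongly mixing sequences in $L^2$, whatever the rate. If $m=1$ and $X_0$ is not constant, then $f>0$ a.e., because $D$ is a nonzero function in a vector-valued Hardy space $H^2$.
\end{enumerate}
\end{remark}

\subsection{The polynomials}

Fix a nonempty compact set $K\subset\R^d$ which is the closure of its interior and satisfies $|\partial K|=0$. It may be a cube, a ball or an annulus, for instance. Put $K_n=nK\cap\Z^d$ and
\begin{equation}\label{poly}
P_n(z)=\frac12\sum_{k\in K_n}\bigl(X_ke^{ik\cdot z}+\overline{X_k}e^{-ik\cdot z}\bigr),\qquad z\in\C^d.
\end{equation}
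If $X_k=a_k-ib_k$ with $a_k,b_k\in\R^m$, then $P_n(\theta)=\sum_{k\in K_n}(a_k\cos k\cdot\theta+b_k\sin k\cdot\theta)$. Define
\[
\Delta=\conv(K\cup-K),\qquad \kappa=\frac{d!\,|\Delta|}{(2\pi)^d},\qquad \Lambda=\frac1{|K|}\int_K\xi\xi^{\top}d\xi.
\]
Let $\Phi_n=P_n$ (for $m=d$) or $\Phi_n=\nabla P_n$ (for $m=1$). By Theorem \ref{BK}, for all large $n$ and all values of the coefficients,
\begin{equation}\label{bezout}
\Phi_n\text{ has at most }\kappa(2\pi n)^d\text{ isolated zeros in }(\C/2\pi\Z)^d,
\end{equation}
counted with multiplicity.

\section{The space $\cH_m$}\label{space}

Let $\cH_m$ be the space of entire maps $\C^d\to\C^m$ which are real on $\R^d$, with the topology of locally uniform convergence. It is a Polish space, and differentiation is continuous on it. We need three observations.

\begin{enumerate}
\item Random elements $F_n$ of $\cH_m$ are tight if $E|F_n(z)|^2$ is locally bounded in $z$, uniformly in $n$. This follows from the mean value inequality and Montel's theorem. A law on $\cH_m$ is determined by its finite-dimensional distributions at real points.
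\item If random elements $V_n$ of a Polish space converge in distribution to $V$, and $N$ is lower semicontinuous with values in $[0,\infty]$, then $\liminf_nEN(V_n)\geq EN(V)$.
\item By the implicit function theorem, a nondegenerate zero of $\Phi\in\cH_d$ persists, and moves little, under small perturbations in $\cH_d$. A non-real zero remains non-real. A real zero remains real, since it is locally unique and zeros are symmetric under conjugation.
\end{enumerate}

Let $\rho=(1_K+1_{-K})\,d\xi/(2|K|)$, and let $G$ be the centered Gaussian element of $\cH_1$ with
\[
E[G(x)G(x')]=\int e^{i\xi\cdot(x-x')}\rho(d\xi),\qquad x,x'\in\R^d.
\]
We denote by $\mathbf G\in\cH_m$ a vector of $m$ independent copies of $G$. The polynomial $P_n$ seen from the point $\theta\in\T^d$ is
\[
F_{n,\theta}(z)=n^{-d/2}P_n(\theta+z/n)\in\cH_m.
\]

\section{Results and comments}\label{results}

Let $\cR^m$ be the class of bounded, compactly supported, Riemann integrable functions $\phi:\R^d\to\C^m$. For $U_0\in L^2$ with values in $\C^m$, consider the weighted Fourier transforms
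\[
S_n(U,\phi)(\theta)=n^{-d/2}\sum_{k\in\Z^d}\phi(k/n)\cdot U_k\,e^{ik\cdot\theta}.
\]

\subsection{Approximation lemmas}

Parseval's identity and Lemma \ref{ergodic} show that, almost surely, for every $\phi\in\cR^m$,
\begin{equation}\label{parseval}
\limsup_n\|S_n(U,\phi)\|_{L^2(\lambda)}^2\leq\lim_n n^{-d}\sum_k|\phi(k/n)|^2|U_k|^2=\|\phi\|_2^2\,\|U_0\|_2^2 .
\end{equation}
This inequality plays the role that the Hunt--Young inequality has in \cite{Ba}. It holds for a frozen realization, and it involves no information on the dependence.

\begin{lemma}\label{approx}
For every integer $q\geq1$ there are finitely many bounded random vectors $D^{(j)}_0$, indexed by some $j\in\Z^d$, with $\cP_0D^{(j)}_0=D^{(j)}_0$ and the following properties. The sum $D^q(\theta)=\sum_je^{ij\cdot\theta}D^{(j)}_0$ satisfies $\|D-D^q\|_{L^2(\lambda\times\PP)}\leq1/q$, and almost surely, for every $\phi\in\cR^m$,
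\[
\limsup_n\Bigl\|S_n(Y,\phi)-\sum_je^{ij\cdot\theta}S_n(D^{(j)},\phi)\Bigr\|_{L^2(\lambda)}\leq\frac{\|\phi\|_2}{q}.
\]
\end{lemma}

\begin{proof}
For $j$ in a large finite set, let $D_0^{(j)}$ be the image under $\cP_0$ of a truncation of $\cP_0Y_j$. Put $D_0^{(j)}=0$ for the other $j$. We can arrange that $\sum_j\|\cP_0Y_j-D_0^{(j)}\|_2^2\leq q^{-2}$, which is the first property.

Let $Y_0'=\sum_jT^{-j}D^{(j)}_0$. By regularity, $Y_0=\sum_jT^{-j}\cP_0Y_j$. The $j$th terms of both sums lie in the range of $\cP_{-j}$, so $\|Y_0-Y_0'\|_2\leq1/q$. Thus (\ref{parseval}) allows us to replace $Y$ by $Y'$. Finally,
\[
S_n(Y',\phi)=\sum_je^{ij\cdot\theta}\,n^{-d/2}\sum_k\phi((k+j)/n)\cdot D^{(j)}_k\,e^{ik\cdot\theta}.
\]
Replacing $\phi((k+j)/n)$ by $\phi(k/n)$ produces an error that tends to zero in $L^2(\lambda)$. Indeed, $D^{(j)}_0$ is bounded and $n^{-d}\sum_k|\phi((k+j)/n)-\phi(k/n)|^2\to0$.
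\end{proof}

\begin{lemma}\label{singular}
Almost surely, for every $\phi\in\cR^m$, $S_n(Z,\phi)\to0$ in $\lambda$-measure.
\end{lemma}

\begin{proof}
We may assume that $m=1$ and, by (\ref{parseval}), that $\phi$ is continuous. By Lemma \ref{ergodic}, almost surely, for all such $\phi$ and all $h\in\Z^d$,
\[
\int e^{-ih\cdot\theta}|S_n(Z,\phi)|^2d\lambda=n^{-d}\sum_k\phi\Bigl(\frac{k+h}n\Bigr)\overline{\phi\Bigl(\frac kn\Bigr)}Z_{k+h}\overline{Z_k}\ \to\ \|\phi\|_2^2\,E[Z_h\overline{Z_0}].
\]
Hence $|S_n(Z,\phi)|^2d\lambda$ converges weakly to $\|\phi\|_2^2\mu$, where $\mu$ is the spectral measure of $(Z_k)_k$. It follows that $\int_B|S_n(Z,\phi)|^2d\lambda\to0$ for every compact $B$ with $\mu(B)=0$. Since $\mu$ is singular, $\lambda(B)$ can be taken arbitrarily close to one.
\end{proof}

\subsection{Main results}

In our first theorem the coefficients are fixed and the only source of randomness is the frequency.

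\begin{thm}\label{local}
Assume that the matrix $f(\theta)$ is real for a.e.\ $\theta$. Then, for $\PP$-a.e.\ $\omega$, the pair $(\theta,F_{n,\theta})$, defined on $(\T^d,\lambda)$, converges in distribution in $\T^d\times\cH_m$ to
\[
\bigl(\theta,\ (|K|f(\theta)/2)^{1/2}\,\mathbf G\bigr),
\]
where $\theta$ has law $\lambda$ and $\mathbf G$ is independent of $\theta$.
\end{thm}

The matrix $f$ is real whenever $m=1$, and also whenever distinct coordinate fields of $(X_k)_k$ are uncorrelated.

\begin{thm}\label{zeros}
Let $m=d$, and assume that $f(\theta)$ is real and invertible for a.e.\ $\theta$. Let $\mathcal Z_n(A)$ be the number of isolated zeros of $P_n$ in $A\subset\T^d$, counted with or without multiplicity. Then, almost surely, for every $A$ with $|\partial A|=0$,
\[
\lim_n\frac{\mathcal Z_n(A)}{n^d}=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}}\sqrt{\det\Lambda}\;|A|.
\]
\end{thm}

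\begin{thm}\label{nodal}
Let $m=1$, and assume that $f>0$ a.e. The following statements hold almost surely.
\begin{enumerate}
\item For $0\leq j\leq d$ and every $A\subset\T^d$ with $|\partial A|=0$, the number of nondegenerate critical points of $P_n$ of index $j$ in $A$ is $(c_j|A|+o(1))n^d$. Here $c_j$ is the expected number of critical points of $G$ of index $j$ in $Q_1$. There are $o(n^d)$ other isolated real critical points.
\item The number $\mathcal N_n$ of nodal domains of $P_n$ in $\T^d$ satisfies
\[
\lim_n\frac{\mathcal N_n}{(2\pi n)^d}=\nu:=\lim_{L\to\infty}\frac{E\,\#\{\text{nodal domains of $G$ with closure in }Q_L\}}{L^d}.
\]
\end{enumerate}
\end{thm}

For $d\geq2$, the bounded nodal domains of $G$ correspond, through their outer boundaries, to the compact components of its zero set. Thus $\nu$ is the Nazarov--Sodin constant of $\rho$, which is positive \cite{NS}. The normalized counts in both theorems are bounded, by (\ref{bezout}) and Lemma \ref{budget}. They therefore converge also in every $L^p$, $p<\infty$, and in expectation.

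Taking $d=1$ and $K=[0,1]$ in Theorem \ref{zeros}, and using Remark \ref{examples}, we obtain the following statement.

\begin{cor}
Let $(a_k,b_k)_{k\in\Z}$ be a nonconstant, ergodic, stationary, square-integrable sequence in $\R^2$. Assume that $E[(a_0,b_0)\,|\,a_k,b_k,\ k\leq-r]$ converges to a constant as $r\to\infty$. Then the number of zeros of $\sum_{k=0}^n(a_k\cos k\theta+b_k\sin k\theta)$ in $[0,2\pi)$, divided by $n$, converges almost surely to $2/\sqrt3$.
\end{cor}

\begin{remark}
The positivity of $f$ cannot be dropped: by \cite{APP}, the limit may change for Gaussian sequences whose spectral density vanishes on a set of positive measure. For central limit theorems at a.e.\ fixed frequency in several dimensions see \cite{CC,Bj}. The second of these papers also shows, for random measures, that a well-behaved spectral density does not by itself give Gaussian limits.
\end{remark}

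\begin{remark}
Our method gives no rate of convergence. It also relies on the fact that a positive proportion of the complex zeros are real, so it says nothing about the real zeros of Kac or Kostlan polynomials.
\end{remark}

\section{Martingale case}\label{mart}

For a random vector $U$ and a weight $\phi$, put $\sigma^2(\phi,U)=\int E|\phi(\xi)\cdot U|^2d\xi$. The next proof uses the product introduced by Salem and Zygmund \cite{SZ} and applied to martingales by McLeish \cite{Mc}.

\begin{thm}\label{martthm}
Let $D_0$ be a bounded random vector in $\C^p$ with $\cP_0D_0=D_0$. Almost surely, for all $\phi\in\cR^p$ and all characters $g(\theta)=e^{ih\cdot\theta}$,
\begin{equation}\label{charmart}
\lim_n\int g\,e^{i\re S_n(D,\phi)}d\lambda=e^{-\sigma^2(\phi,D_0)/4}\int g\,d\lambda .
\end{equation}
\end{thm}

\begin{proof}
By (\ref{parseval}), it suffices to consider a countable family of continuous $\phi$ which is dense in $L^2$. So we fix one continuous $\phi$ and one $g$.

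Let $k_1\prec\dots\prec k_N$ be the points where $\phi(k/n)\neq0$, so that $N\leq Cn^d$. Put
\[
\alpha_l=n^{-d/2}\phi(k_l/n)\cdot D_{k_l},\qquad u_l(\theta)=\re(\alpha_le^{ik_l\cdot\theta}),\qquad M_l(\theta)=\prod_{j\leq l}(1+iu_j(\theta)),
\]
with $M_0=1$. The $\alpha_l$ are martingale differences for $(\cF_{k_l})_l$, and $|\alpha_l|\leq Cn^{-d/2}$. Hence $(M_l(\theta))_l$ is a martingale for each $\theta$, and $|M_l|\leq\exp(\frac12\sum u_j^2)\leq C$.

The expansion $e^{iu}=(1+iu)\exp(-u^2/2+O(|u|^3))$ gives
\[
e^{i\re S_n(D,\phi)}=M_N\exp\Bigl(-\frac14\sum_l|\alpha_l|^2-\frac14\re\sum_l\alpha_l^2e^{2ik_l\cdot\theta}+O(n^{-d/2})\Bigr).
\]
The first sum converges almost surely to $\sigma^2(\phi,D_0)$, by Lemma \ref{ergodic}. The second is uniformly bounded, and its norm in $L^2(\lambda)$ is $O(n^{-d/2})$. Therefore, almost surely,
\begin{equation}\label{reduce}
\int g\,e^{i\re S_n(D,\phi)}d\lambda=e^{-\sigma^2(\phi,D_0)/4}\int gM_N\,d\lambda+o(1).
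\end{equation}

Now $\int g(M_N-1)d\lambda=i\sum_l\int gM_{l-1}u_l\,d\lambda$ is a sum of martingale differences. Denoting Fourier coefficients by a hat, we get
\[
E\Bigl|\int g(M_N-1)d\lambda\Bigr|^2\leq Cn^{-d}\sum_{\pm}\sum_lE\bigl|\widehat{gM_{l-1}}(\pm k_l)\bigr|^2 .
\]
Divide $\{1,\dots,N\}$ into at most $Cn^d/b$ intervals of length at most $b=\lceil n^{d/2}\rceil$. Let $l'$ be the integer that precedes the interval containing $l$. By orthogonality, $E|M_{l-1}(\theta)-M_{l'}(\theta)|^2\leq Cbn^{-d}$ for every $\theta$. By Bessel's inequality, the sum of $|\widehat{gM_{l'}}(\pm k_l)|^2$ over one interval is at most $C$. Consequently
\[
E\Bigl|\int g(M_N-1)d\lambda\Bigr|^2\leq C\bigl(bn^{-d}+b^{-1}\bigr)\leq Cn^{-d/2}.
\]
This bound is summable along $n_j=j^3$. By (\ref{reduce}), the limit (\ref{charmart}) holds almost surely along that sequence.

Finally, for $n_j\leq n<n_{j+1}$,
\[
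\|S_n(D,\phi)-S_{n_j}(D,\phi)\|_{L^2(\lambda)}^2\leq C\sum_k\bigl|n^{-d/2}\phi(k/n)-n_j^{-d/2}\phi(k/n_j)\bigr|^2 .
\]
The right side tends to zero, because $\phi$ is continuous with compact support and $n_{j+1}/n_j\to1$.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{prooflocal}

For each $q$, gather the vectors $D_0^{(j)}$ of Lemma \ref{approx} into a single vector. Fix $\omega$ for which Theorem \ref{martthm} holds for all these vectors, Lemmas \ref{approx} and \ref{singular} hold, and $n^{-d}\sum_{k\in K_n}|X_k|^2$ is bounded.

Let $\phi\in\cR^m$. Apply Theorem \ref{martthm} to the weights $(t_j\phi)_j$, with arbitrary $t_j\in\C$. By L\'evy's continuity theorem, $(\theta,(S_n(D^{(j)},\phi))_j)$ converges in distribution to $(\theta,(\eta_j)_j)$. Here $(\eta_j)_j$ is centered Gaussian, independent of $\theta$, and
\[
\operatorname{Var}\Bigl(\re\sum_jt_j\eta_j\Bigr)=\frac12\,\sigma^2\Bigl(\phi,\sum_jt_jD_0^{(j)}\Bigr).
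\]
The continuous mapping theorem gives, for every character $g$,
\[
\lim_n\int g\exp\Bigl(i\re\sum_je^{ij\cdot\theta}S_n(D^{(j)},\phi)\Bigr)d\lambda=\int g(\theta)\,e^{-\sigma^2(\phi,D^q(\theta))/4}\,d\lambda .
\]
Letting $q\to\infty$, and using Lemmas \ref{approx} and \ref{singular} together with (\ref{density}), we obtain
\begin{equation}\label{char}
\lim_n\int g\,e^{i\re S_n(X,\phi)}d\lambda=\int g(\theta)\exp\Bigl(-\frac14\int\phi(\xi)\cdot f(\theta)\overline{\phi(\xi)}\,d\xi\Bigr)d\lambda .
\end{equation}

Given $x_l\in\R^d$ and $t_l\in\R^m$, take $\phi(\xi)=1_K(\xi)\sum_lt_le^{i\xi\cdot x_l}$. Then $\re S_n(X,\phi)=\sum_lt_l\cdot F_{n,\theta}(x_l)$. Since $f(\theta)$ is real and symmetric, the exponent on the right of (\ref{char}) equals
\[
-\frac{|K|}4\sum_{l,l'}\bigl(t_l\cdot f(\theta)t_{l'}\bigr)\,E[G(x_l)G(x_{l'})].
\]
So the finite-dimensional distributions converge to the stated limit, jointly with $\theta$. Parseval's identity gives
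\[
\int|F_{n,\theta}(z)|^2d\lambda\leq e^{C|z|}\,n^{-d}\sum_{k\in K_n}|X_k|^2,
\]
and tightness follows from observation 1 in Section \ref{space}.\qed

\section{Gaussian case}\label{gauss}

We now prove that the complex zeros of the Gaussian limit have the largest density allowed by (\ref{bezout}).

\begin{prop}\label{mass}
Let $\Phi=\mathbf G$ with $m=d$, or let $\Phi=\nabla G$. Almost surely all zeros of $\Phi$ in $\C^d$ are nondegenerate. The expected number of zeros whose real part lies in $Q_L$ is $\kappa L^d$.
\end{prop}

We compare $\Phi$ with Gaussian polynomials, whose zeros can be counted exactly. We must show that in the limit no zeros are lost, either near $\R^d$ or at infinity. The use of the gradient of a convex potential in Step 4 is familiar from the theory of random sparse systems \cite{MR}. The bound (\ref{far}) is a Gaussian analogue of the inequality $c_d\leq c_1^d$ between Chern classes of nef bundles \cite{DPS}; we prove it directly.

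\begin{proof}
Let $a_k,b_k$ be independent standard real Gaussian variables, and put
\[
G^{(n)}(z)=(\#K_n)^{-1/2}\sum_{k\in K_n}\bigl(a_k\cos(k\cdot z/n)+b_k\sin(k\cdot z/n)\bigr).
\]
This field is stationary under real translations. Its spectral measure $\rho_n$ is symmetric, is supported in $\Delta$, and converges weakly to $\rho$. Write $G^{(\infty)}=G$ and $\rho_\infty=\rho$, and let $\Phi^{(n)}$ be built from $G^{(n)}$ as $\Phi$ is built from $G$. Below, $n$ is either large or infinite.

\emph{Step 1. Covariances.} Let $V(\xi)$ be the identity matrix if $\Phi=\mathbf G$, and let $V(\xi)=\xi\xi^\top$ if $\Phi=\nabla G$. Then
\begin{equation}\label{cov}
E\bigl[\Phi^{(n)}(z)\Phi^{(n)}(z')^*\bigr]=\int V(\xi)\,e^{i\xi\cdot(z-\overline{z'})}\rho_n(d\xi).
\end{equation}
For $y\in\R^d$ put
\[
\Sigma_n(y)=\int V(\xi)e^{-2\xi\cdot y}\rho_n(d\xi)=\int V(\xi)\cosh(2\xi\cdot y)\rho_n(d\xi).
\]
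We have $\overline{\Phi^{(n)}(iy)}=\Phi^{(n)}(-iy)$. By (\ref{cov}), the real and imaginary parts of $\Phi^{(n)}(iy)$ are therefore independent, with covariance matrices $\frac12(\Sigma_n(y)\pm\Sigma_n(0))$.

Since $\rho_n\to\rho$ and $\rho$ has a density, we have, as quadratic forms,
\[
c\leq\Sigma_n(0)\leq C,\qquad \Sigma_n(y)-\Sigma_n(0)\geq2\int V(\xi)(\xi\cdot y)^2\rho_n(d\xi)\geq c|y|^2 .
\]
In particular, both covariance matrices are at least $c\,\Sigma_n(y)$ when $|y|\geq1$. So for $y\neq0$ the vector $\Phi^{(n)}(iy)\in\R^{2d}$ is nondegenerate, and its density $p_n(y)$ at the origin satisfies
\begin{equation}\label{dens}
p_n(y)\leq C|y|^{-d}\quad(|y|\leq1),\qquad p_n(y)\leq\frac{C}{\det\Sigma_n(y)}\quad(|y|\geq1).
\end{equation}

\emph{Step 2. Intensities.} Apply Theorem \ref{KR} on $\R^d$ and on $\C^d\setminus\R^d$. Almost surely all zeros of $\Phi^{(n)}$ are nondegenerate. The real zeros have a constant intensity $I_n^{\R}$. The non-real zeros have, at $x+iy$, the intensity
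\[
I_n(y)=p_n(y)\,E\bigl[\,|\det J|^2\ \big|\ \Phi^{(n)}(iy)=0\bigr],
\]
where $J$ is the complex Jacobian matrix of $\Phi^{(n)}$ at $iy$. The covariances converge and the conditioning vectors are nondegenerate in the limit. Hence $I_n^\R\to I_\infty^\R$, and $I_n(y)\to I_\infty(y)$ for every $y\neq0$.

Let $n$ be finite and $\mathcal A_n=K_n\cup-K_n$. Then $G^{(n)}$ is a Laurent polynomial in the variables $e^{iz_j/n}$. Its coefficients $(\gamma_k)_{k\in\mathcal A_n}$ have a density on the real space $\{\gamma_{-k}=\overline{\gamma_k}\}$, and no nonzero complex polynomial vanishes identically on this space. By Theorem \ref{BK}, $\Phi^{(n)}$ has almost surely exactly $d!\,|\conv\mathcal A_n|$ zeros modulo $2\pi n\Z^d$. Thus
\begin{equation}\label{total}
I_n^\R+\int_{\R^d}I_n(y)\,dy=\frac{d!\,|\conv\mathcal A_n|}{(2\pi n)^d}\ \to\ \kappa .
\end{equation}
It remains to justify the passage to the limit under the integral.

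\emph{Step 3. The region $0<|y|\leq1$.} Let $\|\Phi^{(n)}\|=\sup_{|z|\leq2}|\Phi^{(n)}(z)|$. If $\Phi^{(n)}(iy)=0$, then also $\Phi^{(n)}(-iy)=0$. Taylor's formula and Cauchy's estimates then give $|Jy|\leq C|y|^2\|\Phi^{(n)}\|$, and so
\[
|\det J|\leq C|y|\,\|\Phi^{(n)}\|^d .
\]
The field $\Phi^{(n)}$ is the sum of the conditioned field and an independent centered field. By Jensen's inequality, the conditional moments of $\|\Phi^{(n)}\|$ are at most the unconditional ones. These are bounded in $n$, by (\ref{cov}) and the mean value inequality. Together with (\ref{dens}), this yields $I_n(y)\leq C|y|^{2-d}$, which is integrable on the unit ball.

\emph{Step 4. The region $|y|\geq1$.} Put $\psi_n=\frac12\log\det\Sigma_n$. We claim that
\begin{equation}\label{far}
I_n(y)\leq C\det\psi_n''(y),\qquad|y|\geq1 .
\end{equation}
Fix $y$ and $h\in\R^d$. Write $\Sigma=\Sigma_n(y)$ and
\[
B_s=\int(\xi\cdot h)^sV(\xi)e^{-2\xi\cdot y}\rho_n(d\xi),\qquad s=1,2.
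\]
By (\ref{cov}), the vector $R=Jh-iB_1\Sigma^{-1}\Phi^{(n)}(iy)$ satisfies $E[RR^*]=B_2-B_1\Sigma^{-1}B_1$. A conditional variance is at most the mean square error of any linear predictor. Therefore
\[
E\bigl[\,|\Sigma^{-1/2}Jh|^2\ \big|\ \Phi^{(n)}(iy)=0\bigr]\leq\tr\bigl(\Sigma^{-1}B_2-\Sigma^{-1}B_1\Sigma^{-1}B_1\bigr)=\tfrac12\,h\cdot\psi_n''(y)h .
\]
Let $h_1,\dots,h_d$ be orthonormal eigenvectors of $\psi_n''(y)$. Hadamard's inequality gives
\[
|\det J|^2\leq\det\Sigma\,\prod_j|\Sigma^{-1/2}Jh_j|^2 .
\]
Under the conditioning, the vectors on the right are centered Gaussian. By H\"older's inequality and the equivalence of Gaussian moments, the conditional expectation of $|\det J|^2$ is at most $C\det\Sigma\,\det\psi_n''(y)$. Now (\ref{far}) follows from (\ref{dens}).

Next we integrate (\ref{far}). We have
\[
\det\Sigma_n(y)=\int e^{-2(\xi_1+\dots+\xi_d)\cdot y}\,w(\xi_1,\dots,\xi_d)\,\rho_n(d\xi_1)\cdots\rho_n(d\xi_d),
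\]
with $w=1$ if $\Phi=\mathbf G$ and, by the Cauchy--Binet formula, $w=\det(\xi_1,\dots,\xi_d)^2/d!$ if $\Phi=\nabla G$. So $\det\Sigma_n$ is the Laplace transform of a positive measure $\tau_n$ carried by the symmetric convex set $\Delta'=d\cdot\Delta$. Hence $\psi_n$ is convex and $\nabla\psi_n$ takes values in $\Delta'$. By the area formula for gradients of convex functions,
\[
\int_{\R^d}\det\psi_n''=|\nabla\psi_n(\R^d)|\leq|\Delta'| .
\]
Equality holds for $n=\infty$. Indeed, $w>0$ a.e., so the support of $\tau_\infty$ has convex hull $\Delta'$. If $v$ is interior to $\Delta'$, then $\psi_\infty(y)-v\cdot y\to\infty$ as $|y|\to\infty$. This function thus has a minimum, at which $\nabla\psi_\infty=v$.

Since $\psi_n''\to\psi_\infty''$ locally uniformly, we conclude that for $r\geq1$
\[
\limsup_n\int_{|y|>r}I_n\leq C\Bigl(|\Delta'|-\int_{|y|\leq r}\det\psi_\infty''\Bigr)=C\int_{|y|>r}\det\psi_\infty'' .
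\]
The right side tends to zero as $r\to\infty$. On $\{|y|\leq r\}$, Step 3 and (\ref{far}) allow dominated convergence. So (\ref{total}) gives $I_\infty^\R+\int I_\infty=\kappa$, as claimed.
\end{proof}

\section{Proof of Theorems \ref{zeros} and \ref{nodal}}\label{proofmain}

Fix $\omega$ for which the conclusion of Theorem \ref{local} holds. The rest of the argument is deterministic. The limit in that theorem differs from $\mathbf G$ by an invertible real matrix, which is a positive number when $m=1$. This factor affects none of the counts below.

Counting in a window with a random center, as we do here, is the device used in \cite{NS,Bo,AP}.

\subsection{Zeros and critical points}

Let $(\Phi_n,\Phi_{n,\theta},\Phi)$ be $(P_n,F_{n,\theta},\mathbf G)$ for Theorem \ref{zeros}, and $(\nabla P_n,\nabla F_{n,\theta},\nabla G)$ for Theorem \ref{nodal}. We sort the nondegenerate zeros into finitely many \emph{types}. One type consists of the non-real zeros. The real zeros form one further type in the first case, and one type for each index in the second.

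For $\Psi\in\cH_d$ (a gradient, in the second case), let $N_t(\Psi)$ be the number of nondegenerate zeros of type $t$ with real part in $Q_1$. By observation 3 in Section \ref{space}, $N_t$ is lower semicontinuous. Put $\beta_t=EN_t(\Phi)$. Proposition \ref{mass} says that
\begin{equation}\label{sum}
\sum_t\beta_t=\kappa .
\end{equation}

Let $\mathcal Z_{n,t}(A)$ be the number of nondegenerate zeros of $\Phi_n$ of type $t$ in $(\C/2\pi\Z)^d$ whose real part lies in $A$. Let $A$ be open, and let $A'$ be open with closure in $A$. Each zero of $\Phi_n$ is counted in $N_t(\Phi_{n,\theta})$ for a set of $\theta$ of Lebesgue measure at most $n^{-d}$. So for large $n$
\[
n^{-d}\mathcal Z_{n,t}(A)\geq\int_{A'}N_t(\Phi_{n,\theta})\,d\theta .
\]
We apply Theorem \ref{local} and observation 2 to $1_{A'}(\theta)N_t$, and then let $A'$ increase to $A$. This gives
\begin{equation}\label{lower}
\liminf_nn^{-d}\mathcal Z_{n,t}(A)\geq\beta_t|A|\qquad\text{for every type $t$ and every open $A$.}
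\end{equation}

Take $A=\T^d$ and sum over $t$. By (\ref{sum}), the lower bounds add up to $\kappa(2\pi)^d$, which is the upper bound in (\ref{bezout}). It follows that $n^{-d}\mathcal Z_{n,t}(\T^d)\to\beta_t(2\pi)^d$ for each $t$. It also follows that the degenerate isolated zeros, counted with multiplicity, number $o(n^d)$.

Applying (\ref{lower}) to the interior of $A$ and to the interior of its complement, we get $n^{-d}\mathcal Z_{n,t}(A)\to\beta_t|A|$ whenever $|\partial A|=0$. This proves the first part of Theorem \ref{nodal}.

For Theorem \ref{zeros} it remains to compute the intensity of the real zeros of $\mathbf G$. The Jacobian matrix of $\mathbf G$ at $0$ is independent of $\mathbf G(0)$, and its rows are independent with covariance $\Lambda$. A standard Gaussian $d\times d$ matrix has mean absolute determinant $2^{d/2}\Gamma(\frac{d+1}2)/\sqrt\pi$. By Theorem \ref{KR}, the intensity is
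\[
(2\pi)^{-d/2}\sqrt{\det\Lambda}\;\frac{2^{d/2}\Gamma(\frac{d+1}2)}{\sqrt\pi}=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}}\sqrt{\det\Lambda}.
\]
This proves Theorem \ref{zeros}.\qed

\subsection{Nodal domains}

Now $m=1$. Call a complex critical point of a function in $\cH_1$ \emph{admissible} if it is nondegenerate and is not a real zero of the function. Almost surely all critical points of $G$ are admissible, by Proposition \ref{mass} and by Theorem \ref{KR} applied to $(G,\nabla G)$ on $\R^d$.

Every nodal domain of $P_n$ needs a critical point. The next lemma expresses this in a form that allows $P_n$ to be degenerate.

\begin{lemma}\label{budget}
Let $n$ be large. Let $\mathcal C$ be the set of admissible critical points of $P_n$ in $(\C/2\pi\Z)^d$, and let $s$ be the number of nodal domains that meet $\mathcal C$. Then
\[
\mathcal N_n+\#\mathcal C-s\leq\kappa(2\pi n)^d .
\]
\end{lemma}

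\begin{proof}
The set $\mathcal C$ is finite, by (\ref{bezout}). Let $O_1,\dots,O_r$ be distinct nodal domains that do not meet $\mathcal C$. The sets
\[
O_j'=\Bigl\{x\in O_j:|P_n(x)|\geq\tfrac12\sup_{O_j}|P_n|\Bigr\}
\]
are compact, and they are disjoint from each other and from $\mathcal C$.

By Theorem \ref{BK} and Step 2 above, arbitrarily close to $P_n$ there is a real trigonometric polynomial $\tilde P$ with frequencies in $K_n\cup-K_n$ whose complex critical points are all isolated. If it is close enough, $\tilde P$ has a critical point near each point of $\mathcal C$. It also has a local extremum in each $O_j'$, namely a point where $|\tilde P|$ attains its maximum over $\overline{O_j}$. All these points are distinct. So $\#\mathcal C+r\leq\kappa(2\pi n)^d$, by (\ref{bezout}) for $\tilde P$. Hence the number $\mathcal N_n-s$ of domains not meeting $\mathcal C$ is finite and satisfies the same bound as $r$.
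\end{proof}

\emph{Lower bound.} For $F\in\cH_1$, let $\mathsf N_L(F)$ be the number of nodal domains of $F$ whose closure lies in $Q_L$ and on whose boundary $\nabla F$ does not vanish. Such domains persist under small perturbations, by the implicit function theorem. So $\mathsf N_L$ is lower semicontinuous. The condition on the gradient holds almost surely for $G$, so $\nu_L:=L^{-d}E\mathsf N_L(G)$ is the quotient that appears in Theorem \ref{nodal}.

A nodal domain of $P_n$ is counted in $\mathsf N_L(F_{n,\theta})$ only if $\theta+Q_L/n$ contains a given point of that domain. For large $n$ this gives $\int\mathsf N_L(F_{n,\theta})\,d\theta\leq(L/n)^d\mathcal N_n$. By Theorem \ref{local} and observation 2,
\begin{equation}\label{nodlow}
\liminf_n\frac{\mathcal N_n}{(2\pi n)^d}\geq\sup_L\nu_L .
\end{equation}

\emph{Upper bound.} Let $F\in\cH_1$, and let $\mathcal E$ be a finite set of admissible critical points of $F$ with real parts in $Q_L$. Denote by $s(\mathcal E)$ the number of connected components of $\overline{Q_L}\setminus\{F=0\}$ that meet $\mathcal E$. Define
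\[
\Xi_L(F)=\sup_{\mathcal E}\bigl(\#\mathcal E-s(\mathcal E)\bigr)\geq0 .
\]
This counts the critical points that remain after one has been assigned to each of these components.

The function $\Xi_L$ is lower semicontinuous. Indeed, under a small perturbation of $F$ the points of $\mathcal E$ persist, remain admissible, and remain real or non-real. Two real points joined in $\overline{Q_L}$ by a path on which $F\neq0$ remain so joined. Thus $\#\mathcal E$ is unchanged and $s(\mathcal E)$ does not increase.

Place $\lfloor2\pi n/L\rfloor^d$ disjoint cubes $\theta_j+Q_L/n$ in $\T^d$, and translate them all by $\theta$. Choose in the $j$th cube a set $\mathcal E_j$ that realizes $\Xi_L(F_{n,\theta+\theta_j})$. At most $\sum_js(\mathcal E_j)$ nodal domains of $P_n$ meet $\bigcup_j\mathcal E_j$, and each other point of $\mathcal C$ lies in at most one nodal domain. With the notation of Lemma \ref{budget}, it follows that
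\[
\sum_j\Xi_L(F_{n,\theta+\theta_j})\leq\#\mathcal C-s\leq\kappa(2\pi n)^d-\mathcal N_n .
\]
We integrate with respect to $\lambda$, and use Theorem \ref{local} and observation 2 again:
\[
\limsup_n\frac{\mathcal N_n}{(2\pi n)^d}\leq\kappa-L^{-d}E\,\Xi_L(G).
\]
Let $H_L$ be the number of components of $\overline{Q_L}\setminus\{G=0\}$. Take for $\mathcal E$ all the critical points of $G$ with real part in $Q_L$. Proposition \ref{mass} then gives $E\,\Xi_L(G)\geq\kappa L^d-EH_L$. Hence
\begin{equation}\label{nodup}
\limsup_n\frac{\mathcal N_n}{(2\pi n)^d}\leq L^{-d}EH_L .
\end{equation}

A component counted by $H_L$ that does not meet $\partial Q_L$ is a nodal domain of $G$ with closure in $(-1,L+1)^d$. A component that meets $\partial Q_L$ contains a local maximum of $|G|$ restricted to $\partial Q_L$. Such a point is either a vertex of the cube or a critical point of $G$ restricted to an open face of dimension at most $d-1$. By Theorem \ref{KR}, the expected number of these points is at most $CL^{d-1}$ for $L\geq1$. Therefore
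\[
EH_L\leq(L+2)^d\nu_{L+2}+CL^{d-1}.
\]
Together with (\ref{nodlow}) and (\ref{nodup}), this gives
\[
\sup_L\nu_L\leq\liminf_n\frac{\mathcal N_n}{(2\pi n)^d}\leq\limsup_n\frac{\mathcal N_n}{(2\pi n)^d}\leq\liminf_{L\to\infty}\nu_L .
\]
So $\nu=\lim_L\nu_L$ exists, and Theorem \ref{nodal} is proved.\qed

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{lemma}{0}

We record the three classical results used above. The first is a weighted form of the multiparameter ergodic theorem.

\begin{lemma}\label{ergodic}
Let $U_0\in L^1$. Almost surely, for every $\phi\in\cR^1$,
\[
\lim_nn^{-d}\sum_k\phi(k/n)U_k=EU_0\int\phi .
\]
\end{lemma}

\begin{proof}
For the indicator of a half-open box containing the origin, this is the pointwise ergodic theorem for $\Z^d$-actions (\cite{Kr}, Chapter 6). The indicator of any half-open box is a linear combination of such indicators. So the statement holds almost surely for all step functions built on half-open boxes with rational vertices. By linearity we may assume that $U_0\geq0$ and that $\phi$ is real. We conclude by enclosing $\phi$ between two such step functions with nearly equal integrals.
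\end{proof}

\begin{thmapp}[Bernstein \cite{Be}, Kouchnirenko \cite{Ko}]\label{BK}
Let $\mathcal A\subset\Z^d$ be finite, with the origin in the interior of $\conv\mathcal A$, and put $v=d!\,|\conv\mathcal A|$. Consider Laurent polynomials in $w_1,\dots,w_d$ with exponents in $\mathcal A$, and count zeros in $(\C\setminus\{0\})^d$ with multiplicity.
\begin{enumerate}
\item Any $d$ such polynomials have at most $v$ isolated common zeros.
\item If their coefficients lie outside a certain proper algebraic subset, all the common zeros are isolated and there are exactly $v$ of them.
\item If the coefficients of one such polynomial $p$ lie outside a certain proper algebraic subset, the conclusion of 2 holds for the system $(w_j\,\partial p/\partial w_j)_{j\leq d}$.
\end{enumerate}
\end{thmapp}

\begin{thmapp}[Kac--Rice formula and Bulinskaya's lemma; \cite{AW}, Chapter 6]\label{KR}
Let $O\subset\R^a$ be open, and let $\Psi:O\to\R^b$ be a Gaussian field with smooth paths such that $\Psi(t)$ has a density $p_t$ for every $t$. If $b>a$, then almost surely $\Psi$ has no zeros. If $b=a$, then almost surely $\det\Psi'\neq0$ at every zero, and the expected number of zeros in a Borel set $B\subset O$ is
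\[
\int_Bp_t(0)\,E\bigl[\,|\det\Psi'(t)|\ \big|\ \Psi(t)=0\bigr]\,dt .
\]
\end{thmapp}

\end{document}
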